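\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}{Lemma}[section]
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Iso}{\operatorname{Iso}}
\newcommand{\Prim}{\operatorname{Prim}}
\newcommand{\hull}{\operatorname{hull}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\A}{\mathcal A}
\newcommand{\B}{\mathcal B}
\newcommand{\R}{\mathbb R}
\newcommand{\ot}{\otimes}

\begin{document}
\title[The suspension of a $C^*$-algebra]{Reflexivity of the automorphism
and isometry groups of the suspension of a $C^*$-algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the suspension of every separable $C^*$-algebra, and of every
von Neumann algebra with separable predual, has algebraically reflexive
automorphism and isometry groups. For an arbitrary unital $C^*$-algebra we
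give a necessary and sufficient condition. It shows that reflexivity of
either group passes to the suspension. This fails for a suitable nonunital
commutative algebra. We also characterize the locally compact spaces $X$
for which the two groups of $C_0(X)\ot B(H)$ are algebraically reflexive.
\end{abstract}
\maketitle

\section{Introduction and Statement of the Results}

Since the work of Kadison \cite{Kad}, Larson \cite{Lar} and Larson and
Sourour \cite{LaSo}, much attention has been paid to the question of which
classes of maps on an operator algebra can be recognized from their values
at single elements. We consider two such classes. For a $C^*$-algebra $\A$,
let $\Aut(\A)$ be the group of its multiplicative linear bijections (not
assumed to preserve the involution), and let $\Iso(\A)$ be the group of its
surjective linear isometries. The letter $G$ stands for either $\Aut$ or
$\Iso$. A bounded linear map on $\A$ is a \emph{local element} of $G(\A)$
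if at each point of $\A$ it agrees with some member of $G(\A)$. The group is
\emph{algebraically reflexive} if it contains all of its local elements.

Let $H$ be a separable infinite dimensional Hilbert space. Both groups of
$B(H)$ are algebraically reflexive \cite{BrSe,Mol}, and Moln\'ar and
Gy\H ory \cite{MoGy} proved the same for the suspension of $B(H)$. Here the
suspension of $\A$ is $S\A=C_0(\R)\ot\A=C_0(\R,\A)$. More generally, they
showed that algebraic reflexivity passes from $G(C_0(X))$ to
$G(C_0(X,B(H)))$, where for isometries $X$ has to be $\sigma$-compact. They
left open whether it passes from $\A$ to $S\A$, and pointed to the
difficulty of this problem already for commutative $\A$.

Scalar valued functions were studied further in \cite{MoZa,CaMo,Cab}. In
particular, both groups of $C(K)$ are algebraically reflexive when the
compact space $K$ is first countable \cite{MoZa}, but not in general
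\cite{CaMo}. For certain Banach space valued functions see \cite{JaRa}. The
closest result on general $C^*$-algebras that we know is due to Tian and Xu
\cite{TiXu}. They prove that a map on a separable $C^*$-algebra is an
automorphism if it agrees with an automorphism on every pair of points, or
if it is an algebra endomorphism agreeing with a *-automorphism at every
point. Linearity and agreement at single points are not enough in that
generality: transposition is a local automorphism of $M_n$.

We show that after suspension they are enough. Call a bounded linear map on
$\A$ a \emph{countably local element} of $G(\A)$ if on each countable subset
of $\A$ it agrees with some member of $G(\A)$. Call $G(\A)$ \emph{countably
reflexive} if it contains all such maps. This property follows from
algebraic reflexivity, and it holds trivially when $\A$ is separable. All
algebras below are nonzero and all spaces are nonempty.

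\begin{theorem}\label{T:main}
Let $X$ be a second countable locally compact Hausdorff space without
isolated points, and let $\A$ be a $C^*$-algebra. Suppose that either
\begin{itemize}
\item[(i)] $G=\Aut$ and $\A$ is $\sigma$-unital, or
\item[(ii)] $G=\Iso$ and $\A$ is unital or separable.
\end{itemize}
Then $G(C_0(X,\A))$ is algebraically reflexive if and only if $G(\A)$ is
countably reflexive.
\end{theorem}

The idea is that a single function can record countably many elements of
$\A$ by oscillating as it approaches one of its zeros. For $X=\R$ we obtain
the following statement, whose case $\A=B(H)$ is the main result of
\cite{MoGy}.

\begin{corollary}\label{C:susp}
{\rm (a)} If $\A$ is a separable $C^*$-algebra or a von Neumann algebra with
separable predual, then $\Aut(S\A)$ and $\Iso(S\A)$ are algebraically
reflexive.

{\rm (b)} If $\A$ is unital and $G(\A)$ is algebraically reflexive, then so
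is $G(S\A)$. For $G=\Aut$ it suffices that $\A$ be $\sigma$-unital.
\end{corollary}

Part (a) makes no reflexivity assumption on $\A$. For example, $\Aut(SM_n)$
is algebraically reflexive although $\Aut(M_n)$, $n\ge2$, is not. This also
shows that isolated points have to be excluded in Theorem~\ref{T:main}.
Part (b) solves the problem of Moln\'ar and Gy\H ory for unital algebras.
Without any countability assumption the answer is negative.

\begin{theorem}\label{T:counter}
There is a commutative $C^*$-algebra $\A$ such that $\Aut(\A)$ and
$\Iso(\A)$ are algebraically reflexive, while neither $\Aut(S\A)$ nor
$\Iso(S\A)$ is.
\end{theorem}

For $\A=B(H)$ we can dispense with all restrictions on $X$.

\begin{theorem}\label{T:BH}
For every locally compact Hausdorff space $X$ the following are equivalent.
\begin{itemize}
\item[(i)] $\Aut(C_0(X,B(H)))$ is algebraically reflexive.
\item[(ii)] $\Iso(C_0(X,B(H)))$ is algebraically reflexive.
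\item[(iii)] $\Aut(C_0(X))$ is countably reflexive.
\end{itemize}
\end{theorem}

Condition (iii) holds as soon as one of the two groups of $C_0(X)$ is
algebraically reflexive. Thus Theorem~\ref{T:BH} contains
\cite[Theorems 2 and 3]{MoGy} and removes $\sigma$-compactness from the
latter. Our last result shows that the hypotheses of those two theorems are
not necessary, even for compact spaces.

\begin{theorem}\label{T:strict}
There is a compact Hausdorff space $K$ such that both groups of $C(K,B(H))$
are algebraically reflexive, while neither group of $C(K)$ is.
\end{theorem}

\section{Proofs}

Put $\B=C_0(X,\A)$ and $I_x=\{b\in\B: b(x)=0\}$. For standard facts on
$C^*$-algebras we refer to \cite{Dix}. We identify the primitive ideal space
$\Prim\B$ with $X\times\Prim\A$, the pair $(t,Q)$ being the ideal
$\{b:b(t)\in Q\}$. The image of $b$ in $\B/P$ is written $b_P$, and
$\hull J$ is the set of primitive ideals containing $J$. The set
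$\{P:b_P\ne0\}$ is open, and $\{P:\|b_P\|\ge\epsilon\}$ is compact (not
necessarily Hausdorff) for $\epsilon>0$. For a pure state $\omega$, the
kernel $P_\omega$ of its GNS representation is the largest closed ideal in
$\ker\omega$. Spectra $\sigma(\cdot)$ are taken after adjoining a unit, and
$r(\cdot)$ is the spectral radius.

Each $\alpha\in G(\B)$ permutes the closed ideals; for isometries see the
proof of \cite[Theorem 1]{MoGy}. It also permutes the primitive ideals.
Indeed, these can be defined algebraically, and also as the largest closed
ideals in the kernels of extreme points of the dual ball. Hence
$h(P)=\alpha^{-1}(P)$ is a homeomorphism of $\Prim\B$, and
\begin{equation}\label{E:alpha}
\alpha(b)_P=\theta_P(b_{h(P)})\qquad(b\in\B),
\end{equation}
where $\theta_P:\B/h(P)\to\B/P$ is an algebra isomorphism, respectively a
surjective linear isometry.

Our first lemma holds for arbitrary $X$ and $\A$.

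\begin{lemma}\label{L:point}
Let $T$ be a nonzero bounded linear map from $\B$ to a Banach space. Suppose
that $Tb_1=0$ or $Tb_2=0$ whenever $b_1,b_2$ have disjoint compact supports.
Then $T(I_x)=0$ for exactly one $x\in X$.
\end{lemma}

\begin{proof}
Call an open set null if $T$ annihilates all functions with compact support
in it. By partitions of unity, the union of all null sets is null. Its
complement is nonempty because $T\ne0$, and by hypothesis it cannot contain
two points. So it is a singleton $\{x\}$, and $T(I_x)=0$ by density.
Uniqueness follows from $I_x+I_y=\B$ for $x\ne y$.
\end{proof}

Until Theorem~\ref{T:main} has been proved, we assume its hypotheses. Fix
strictly positive elements $e\in\A$ and $f_0\in C_0(X)$. Let $\Phi$ be a
local element of $G(\B)$. As $f_0\ot e$ lies in no primitive ideal, neither
does $\Phi(f_0\ot e)$. Thus each of the maps $b\mapsto\Phi(b)_P$ is nonzero.

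We say that $\Phi$ is \emph{fibred} if for every $P\in\Prim\B$ there is a
point $\psi(P)\in X$, necessarily unique, with $\Phi(I_{\psi(P)})\subset P$.
In this case there are nonzero linear maps $\Phi_P:\A\to\B/P$ such that
\begin{equation}\label{E:fibred}
\Phi(b)_P=\Phi_P\bigl(b(\psi(P))\bigr)\qquad(b\in\B).
\end{equation}
The map $\psi$ is continuous. Indeed, if $U$ is a neighbourhood of
$\psi(P_0)$, choose $b$ supported in $U$ with $\Phi(b)_{P_0}\ne0$. Then
$\psi$ maps the open set $\{P:\Phi(b)_P\ne0\}$ into $U$.

The next lemma reduces Theorem~\ref{T:main} to a statement about one point
of $X$ at a time.

\begin{lemma}\label{L:glue}
Let $G(\A)$ be countably reflexive and let $\Phi$ be a fibred local element
of $G(\B)$. Suppose that for every $x\in X$ and every countable
$E\subset\A$ there is $\alpha\in G(\B)$ such that
\begin{gather}
\hull\alpha(I_x)=\psi^{-1}(x),\label{E:one}\\
\Phi(c)-\alpha(c)\in\alpha(I_x)\quad\text{whenever }c\in\B,\ c(x)\in E.
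\label{E:two}
\end{gather}
Then $\Phi\in G(\B)$.
\end{lemma}

\begin{proof}
By \eqref{E:one}, the ideal $J_x=\alpha(I_x)$ is the intersection of the
members of $\psi^{-1}(x)$. So it is independent of $\alpha$ and contains
$\Phi(I_x)$. Let $\Phi^x,\alpha^x:\A=\B/I_x\to\B/J_x$ be the induced maps,
and fix one $\alpha_0$ satisfying \eqref{E:one}. By \eqref{E:two},
$(\alpha_0^x)^{-1}\Phi^x$ agrees on $E$ with
$(\alpha_0^x)^{-1}\alpha^x\in G(\A)$. Since $E$ is arbitrary, it belongs to
$G(\A)$. Hence $\Phi^x$ is bijective, and it is multiplicative if $G=\Aut$.

If $G=\Iso$, then $\Phi$ is an isometry. If $G=\Aut$, then $\Phi$ is
multiplicative because $\bigcap_xJ_x=0$, and
\[
\|b\|^2=r(b^*b)=r(\Phi(b^*b))\le\|\Phi\|\,\|b\|\,\|\Phi(b)\|.
\]
In both cases $\Phi$ is bounded below. It remains to prove that its range is
dense.

Let $c\in\B$ and $\epsilon>0$. For each $x$ choose $b_x$ with
$\Phi(b_x)-c\in J_x$. The set
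$\psi(\{P:\|(\Phi(b_x)-c)_P\|\ge\epsilon\})$ is compact and misses $x$. Let
$U_x$ be its complement. Cover the compact set
$N=\psi(\{P:\|c_P\|\ge\epsilon\})$ by finitely many $U_{x_i}$. Take
continuous $f_i\ge0$ supported in $U_{x_i}$ such that $\sum f_i\le1$, with
equality on $N$. For $b=\sum f_ib_{x_i}$, formula \eqref{E:fibred} gives
\[
(\Phi(b)-c)_P=\sum_i f_i(\psi(P))(\Phi(b_{x_i})-c)_P
-\Bigl(1-\sum_i f_i(\psi(P))\Bigr)c_P .
\]
The right side has norm at most $\epsilon$, so
$\|\Phi(b)-c\|\le\epsilon$.
\end{proof}

To show that local automorphisms are fibred we use Vesentini's theorem
\cite{Ves}: if $F$ is a holomorphic function with values in a Banach
algebra, then $r\circ F$ and $\log r\circ F$ are subharmonic. We also need
the following observation.
\begin{itemize}
\item[(D)] If $w\ge0$ is subharmonic and $w(\lambda_0)>0$, then the set
$\{w>w(\lambda_0)/2\}$ has Lebesgue density one at $\lambda_0$.
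\end{itemize}
Indeed, on all small discs about $\lambda_0$ we have
$w\le w(\lambda_0)+\epsilon$, while the mean of $w$ is at least
$w(\lambda_0)$.

\begin{lemma}\label{L:aut}
If $\A$ is $\sigma$-unital, then every local automorphism $\Phi$ of $\B$ is
fibred.
\end{lemma}

\begin{proof}
Fix $P$. By Lemma~\ref{L:point} we have to rule out that
$S=\Phi(b_1)_P$ and $R=\Phi(b_2)_P$ are both nonzero for some $b_1,b_2$ with
disjoint supports. Passing to real or imaginary parts and scaling, we may
take $b_1,b_2$ to be self-adjoint contractions.

By \eqref{E:alpha}, the spectra of $S$ and $R$ are real and different from
$\{0\}$. So $S+\lambda R\ne0$ for $\lambda$ in the open upper half-plane
$\Pi$. Again by \eqref{E:alpha}, $S+\lambda R$ is an isomorphic image of
either $(b_1)_{P'}$ or $\lambda(b_2)_{P'}$ for some $P'$. These elements are
normal, so $\sigma(S+\lambda R)\ne\{0\}$. It follows that $\Pi$ is the
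disjoint union of
\[
U=\{\lambda\in\Pi:\sigma(S+\lambda R)\subset\lambda[-1,1]\},\quad
V=\{\lambda\in\Pi:\sigma(S+\lambda R)\subset[-1,1]\}.
\]
The function
\[
u(\lambda)=\max_\pm\log r\bigl(e^{\pm i(S+\lambda R)}\bigr)
=\max\{|\operatorname{Im}z|:z\in\sigma(S+\lambda R)\}
\]
is subharmonic on $\Pi$, and $U=\{u>0\}$. The set $V$ is described in the
same way by means of $\lambda^{-1}S+R$. By (D), each of the Borel sets $U,V$
has density one at each of its points.

We claim that one of them is empty. This is the connectedness of the density
topology \cite{GoWa}, and we recall the argument. Otherwise some open disc
$D_0\subset\Pi$ meets both sets. Given a disc $D_n$ meeting both, slide a
sufficiently small disc along a segment from a point of $U\cap D_n$ to a
point of $V\cap D_n$. In this way we find a disc $D_{n+1}$, with closure in
$D_n$ and of at most half its radius, in which $U$ occupies exactly half of
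the area. At the common point of the discs $D_n$, both $U$ and $V$ have
upper density at least $1/8$. This is impossible.

If $U=\Pi$, then $r(S+\lambda R)\le|\lambda|$ on a half-plane. As $r(S)>0$,
this contradicts (D) at $\lambda=0$. If $V=\Pi$, then $r(R+\mu S)\le|\mu|$
on the lower half-plane, which is impossible for the same reason.
\end{proof}

In the corresponding lemma on isometries we use the
Gleason--Kahane--\.Zelazko theorem: a unital linear functional on a unital
Banach algebra which vanishes at no invertible element is multiplicative.
For its use in the study of local isometries see \cite{CaMo}.

\begin{lemma}\label{L:iso}
If $\A$ is unital, then every local element $\Phi$ of $\Iso(\B)$ is fibred,
and the maps $\Phi_P$ send unitaries to unitaries.
\end{lemma}

\begin{proof}
Fix a unitary $u\in\A$. Surjective isometries of unital $C^*$-algebras
preserve unitaries. So by \eqref{E:alpha}, for $f\in C_0(X)$ the element
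$\Phi(f\ot u)_P$ is $f(k_f(P))$ times a unitary. Here $k_f:\Prim\B\to X$ is
a homeomorphism followed by the first projection. It is continuous and open,
and preimages of compact sets under it are compact, as $\Prim\A$ is compact.

A linear space consisting of multiples of unitaries has dimension at most
one (cf.\ \cite[Lemma 2.5]{MoGy}). Indeed, if it contains the unitaries
$w_1,w_2$, then some $w_1-\lambda w_2$ is noninvertible and hence zero.
Therefore $\Phi(f\ot u)_P=\mu_P(f)w_P$, where $w_P$ is unitary and $\mu_P$
is a linear functional with $|\mu_P(f)|=|f(k_f(P))|$.

The functional $g\mapsto\mu_P(f_0g)/\mu_P(f_0)$ on $C_b(X)$ is nonzero at
every nowhere vanishing $g$. So it is a character which does not annihilate
$C_0(X)$, that is, evaluation at a point $\psi(P)\in X$. As $f_0C_b(X)$ is
dense in $C_0(X)$, after adjusting $w_P$ by a scalar we have
$\mu_P(f)=c(P)f(\psi(P))$ with $0<c(P)\le1$. Thus
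\begin{equation}\label{E:weight}
c\cdot(f\circ\psi)=f\circ k_f\qquad(0\le f\in C_0(X)).
\end{equation}
Comparing cozero sets we see that $\psi$ is continuous, and taking $f=f_0$
we see that $c$ is continuous. If $N\subset X$ is compact, then so is
$\psi^{-1}(N)$: it is a closed subset of $k_f^{-1}(\operatorname{supp}f)$
for any compactly supported $f\ge0$ with $f=1$ on $N$.

We claim that $c=1$. Suppose $c(P_0)<1$. Let $N$ be a compact neighbourhood
of $x=\psi(P_0)$, and let $\delta>0$ be the minimum of $c$ on
$\psi^{-1}(N)$. Take $0\le F\in C_0(X)$ with $F=1$ on $N$, and a continuous
$g:X\to[0,1]$, supported in the interior of $N$, with $g(x)=1$. For
$0<s<\delta$ put
\[
f_s=F-(1-s)g,\qquad v(s)=\min_{\psi^{-1}(N)}c\cdot(f_s\circ\psi).
\]
Then $\delta s\le v(s)\le c(P_0)s<s$. If the minimum is attained at $P$,
then $\psi(P)$ is an interior point of $N$, since otherwise the value would
be at least $\delta$. By \eqref{E:weight} and the openness of $k_{f_s}$, the
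function $f_s$ has a local minimum with value $v(s)$. As $f_s\ge s$ on $N$,
it occurs outside $N$, where $f_s=F$. Now $F$ has only countably many local
minimum values, each being its infimum on a member of a countable base. But
$v$ is continuous and nonconstant. This contradiction proves the claim.

So for each unitary $u$ we have $\Phi(f\ot u)_P=f(\psi_u(P))w_{u,P}$ with
$w_{u,P}$ unitary. Let $\|b\|\le1$ and suppose that $b$ vanishes near
$\psi_1(P)$. Choose $0\le f\le1$ in $C_0(X)$ with $f(\psi_1(P))=1$ and
$fb=0$. Then $\|w_{1,P}\pm\Phi(b)_P\|\le\|f\ot1\pm b\|=1$. Since unitaries
are extreme points of the unit ball, $\Phi(b)_P=0$. Hence $\Phi$ is fibred
with $\psi=\psi_1$. This forces $\psi_u=\psi_1$ and $\Phi_P(u)=w_{u,P}$.
\end{proof}

We now construct the oscillating function.

\begin{lemma}\label{L:osc}
Let $G=\Aut$ and $\A$ be $\sigma$-unital, or let $G=\Iso$ and $\A$ be
unital. Let $\Phi$ be a local element of $G(\B)$. For every $x\in X$ and
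countable $E\subset\A$ there is $\alpha\in G(\B)$ satisfying \eqref{E:one}
and \eqref{E:two}.
\end{lemma}

\begin{proof}
Put $\mathcal S=\{e+a:a\ge0,\ \|a\|\le1\}$ in the first case and
$\mathcal S=\{\exp(ia):a=a^*\}$ in the second. This set is bounded and path
connected, and it spans $\A$. Choose a sequence $(a_k)$ in $\mathcal S$
whose span contains $E$ and in which every term occurs infinitely often.

Take $\rho\in C_0(X)$ with $0\le\rho\le1$ which vanishes exactly at $x$. As
$x$ is not isolated, there are $t_k\to x$ such that $\rho(t_k)$ strictly
decreases to $0$. Let $\gamma:[0,1]\to\mathcal S$ be continuous on $(0,1]$
with $\gamma(\rho(t_k))=a_k$. Then
\[
b(t)=\rho(t)\exp(i\rho(t))\,\gamma(\rho(t))
\]
defines an element of $\B$. Choose $\alpha\in G(\B)$ with
$\alpha(b)=\Phi(b)$. The local element $\Psi=\alpha^{-1}\Phi$ fixes $b$. By
Lemmas~\ref{L:aut} and \ref{L:iso}, $\Phi$ and $\Psi$ are fibred, and the
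map belonging to $\Psi$ is $\chi(P)=\psi(\alpha(P))$.

Let $P=(t,Q)$, $s=\rho(t)$ and $s'=\rho(\chi(P))$. From $\Psi(b)=b$ we get
\begin{equation}\label{E:osc}
s'\exp(is')\,\Psi_P(\gamma(s'))=s\exp(is)\,(\gamma(s)+Q).
\end{equation}
We claim that $s'=s$. If $G=\Iso$, this follows from Lemma~\ref{L:iso} by
taking norms. Let $G=\Aut$ and $a\in\mathcal S$. The element $f_0\ot a$ is
positive and lies in no primitive ideal. By \eqref{E:alpha}, the spectrum of
$\Psi_P(a)=\Psi(f_0\ot a)_P/f_0(\chi(P))$ is contained in $[0,\infty)$ and
differs from $\{0\}$. The same holds for $a+Q$. Hence $s=0$ if and only if
$s'=0$. If both are nonzero, we compare the arguments of the nonzero
spectral values in \eqref{E:osc} and obtain the claim.

In particular $\chi^{-1}(x)=\{x\}\times\Prim\A=\hull I_x$. This gives
\eqref{E:one}, and also $\Psi(I_x)\subset I_x$.

Fix $Q$ and put $P_k=(t_k,Q)$. By \eqref{E:osc}, $\Psi_{P_k}(a_k)=a_k+Q$.
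Moreover $\chi(P_k)\to\chi(x,Q)=x$. Let $f\in C_0(X)$ equal $1$ near $x$,
and let $a$ be a term of our sequence. For all large $k$ with $a_k=a$ we
have
\[
\Psi(f\ot a)(t_k)+Q=f(\chi(P_k))\Psi_{P_k}(a)=a+Q.
\]
In the limit, $\Psi(f\ot a)(x)-a\in Q$. As $Q$ is arbitrary,
$\Psi(f\ot a)(x)=a$. By linearity and $\Psi(I_x)\subset I_x$, we conclude
that $\Psi(c)-c\in I_x$ whenever $c(x)\in E$. This is \eqref{E:two}.
\end{proof}

For isometries of nonunital algebras neither spectra nor unitaries are
available, and we choose the test function by Baire's theorem. Tian and Xu
\cite[Lemma 4.2]{TiXu} use conditions like (b) and (c) below to produce pure
states fixed by every automorphism which fixes a generic element. Condition
(a) gives such invariance for a map which is merely a local isometry, and
(d) provides the oscillation.

\begin{lemma}\label{L:generic}
Let $\A$ be separable, let $\Phi$ be a local element of $\Iso(\B)$, and let
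$x\in X$. There are an element $b$ which generates $I_x$ as a closed ideal
and $\alpha\in\Iso(\B)$ with $\alpha(b)=\Phi(b)$ such that
$\Psi=\alpha^{-1}\Phi$ has the following properties.
\begin{itemize}
\item[(i)] The ideals $P_\omega$, where $\omega$ is a pure state with
$\omega\circ\Psi=\omega$, are dense in $\Prim\B$.
\item[(ii)] $\Psi(c)(x)=c(x)$ for every $c\in\B$.
\end{itemize}
\end{lemma}

\begin{proof}
Let $(O_n)$ be a countable base of nonempty open sets in $\Prim\B$, and let
$(U_j)$ be a decreasing base of open neighbourhoods of $x$. The set
$\Omega=(X\setminus\{x\})\times\Prim\A$ is open and dense. For an open set
$O$ write $\|y\|_O=\sup_{P\in O}\|y_P\|$, and say that $d\in\B$ lives on $O$
if $d_P=0$ for all $P\notin O$. Consider the continuous seminorms
\[
p_n(y)=\|y\|_{O_n},\qquad q_n(y)=\|\Phi(y)\|_{O_n}.
\]
Let $C$ be the positive cone of $I_x$, which is a complete metric space. Fix
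countable dense subsets $D$ of $C$ and $D'$ of
$\{a\in\A:a\ge0,\ \|a\|=1\}$. We claim that a residual set of $b\in C$
satisfies all of the following conditions.
\begin{itemize}
\item[(a)] If $p_n(b)=q_m(b)$, then $p_n=q_m$ on a neighbourhood of $b$ in
$C$.
\item[(b)] For all $n$ and $c\in D$, the functions $p_n(b+sc)$ and
$q_n(b+sc)$ of $s\in\R$ are differentiable at $0$.
\item[(c)] If $O_n\subset\Omega$, then $p_n(b-d)<p_n(b)$ for some $d$ living
on $O_n$.
\item[(d)] For all $a\in D'$ and $j\ge3$ there are an open set
$V\subset U_j\setminus\{x\}$ and a nonzero $f\ge0$ in $C_0(X)$, supported in
$V$, such that $\sup_{t\in V}\|b(t)-f(t)a\|<\|f\|/j$.
\item[(e)] $b$ generates $I_x$ as a closed ideal.
\end{itemize}
It suffices to check each of the countably many requirements separately.

In (a) we exclude the boundary of a closed set, which is nowhere dense.

For a continuous seminorm $p$, the requirement in (b) says that
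\[
\inf_{s>0}\ s^{-1}\bigl(p(b+sc)+p(b-sc)-2p(b)\bigr)=0.
\]
This defines a $G_\delta$ set. By convexity it contains $b+sc$ for all but
countably many $s>0$, whatever $b\in C$ is. So it is dense.

The requirement in (c) is open. Given $b\in C$ and $\epsilon>0$, take a pure
state $\omega$ with $P_\omega\in O_n$ and $\omega(b)>p_n(b)-\epsilon/2$. It
has norm one on the ideal of elements living on $O_n$, so this ideal
contains some $d\ge0$ with $\|d\|\le\epsilon$ and $\omega(d)>\epsilon/2$.
Then $b+d\in C$ and $p_n(b)<p_n(b+d)$. This proves density.

The requirement in (d) is open as well. Given $b\in C$ and $\epsilon>0$,
choose a nonempty open $V\subset U_j\setminus\{x\}$ with
$\sup_V\|b(t)\|<\epsilon/j$, and $f\ge0$ supported in $V$ with
$\|f\|=\epsilon$. Then $b+f\ot a$ satisfies it.

Finally, let $b_0$ be strictly positive in $I_x$. The condition
$b_0\in\overline{bI_x}$ implies (e) and defines a $G_\delta$ set, which
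contains $b+\epsilon b_0$ for all $b\in C$ and $\epsilon>0$.

Fix $b$ satisfying (a)--(e), and take any $\alpha\in\Iso(\B)$ with
$\alpha(b)=\Phi(b)$. Thus $\Psi(b)=b$. Call a pure state $\omega$ a
\emph{peak state} if $\omega(b)=\|b\|_O$ for some open $O$ with
$P_\omega\in O\subset\Omega$.

We first show that $\omega\circ\Psi=\omega$ for every peak state. Let $h$ be
as in \eqref{E:alpha}. Choose $n$ and $m$ with
$P_\omega\in h(O_m)\subset O_n\subset O$. Since
$q_m(y)=\|\Psi(y)\|_{h(O_m)}$, we have $q_m(b)=\omega(b)=p_n(b)$. For
$c\in D$ and $s\in\R$,
\[
p_n(b+sc)\ge\omega(b)+s\,\omega(c),\qquad
q_m(b+sc)\ge\omega(b)+s\re\omega(\Psi(c)),
\]
with equality at $s=0$. So the derivatives in (b) are $\omega(c)$ and
$\re\omega(\Psi(c))$. They coincide, because by (a) the two functions agree
for small $s\ge0$. Hence the functional $\varphi=\omega\circ\Psi$, of norm
at most one, satisfies $\re\varphi=\omega$ on $C$. Now $\omega$ restricts to
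a state of $I_x$. Using an approximate unit of $I_x$ we see that $\varphi$
does so too, and then that $\varphi=\omega$ on $I_x$. A state of an ideal
has only one norm preserving extension, so $\varphi=\omega$.

Next we produce peak states. Suppose that $d$ lives on an open set
$O\subset\Omega$ and $\|b-d\|_O<\|b\|_O$. The seminorm $\|\cdot\|_O$ is the
norm of the quotient of $\B$ by $\bigcap_{P\in O}P$. Take a pure state
$\omega$ of this quotient with $\omega(b)=\|b\|_O$. Then
\begin{equation}\label{E:peak}
|\omega(d)|\ge\|b\|_O-\|b-d\|_O>0.
\end{equation}
Hence $P_\omega\in O$, and $\omega$ is a peak state. Together with (c) this
proves (i).

To prove (ii), let $\Sigma$ be the weak* compact set of positive functionals
of norm at most one on $\A$ which annihilate $\Psi(c)(x)-c(x)$ for all
$c\in\B$. Fix $a\in D'$. For $V,f$ as in (d), apply \eqref{E:peak} to
$O=V\times\Prim\A$ and $d=f\ot a$. Since $\|b\|_O>(1-1/j)\|f\|$, we obtain a
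peak state $y\mapsto\varphi_j(y(t_j))$, where $t_j\in U_j$ and $\varphi_j$
is a state of $\A$ with $\varphi_j(a)>1-2/j$. We know that
$\varphi_j(\Psi(c)(t_j)-c(t_j))=0$, and $t_j\to x$. So any weak* cluster
point of $(\varphi_j)$ lies in $\Sigma$ and takes the value $1$ at $a$.

By density and compactness, every positive element of $\A$ attains its norm
on $\Sigma$. Let $y=y^*\in\A$ be nonzero, say $y_+\ne0$. If
$\varphi\in\Sigma$ and $\varphi(y_+)=\|y_+\|$, then $\varphi(y_-)=0$, since
$\|y_++\epsilon y_-\|=\|y_+\|$ for small $\epsilon>0$. Thus
$\varphi(y)\ne0$. As its members are hermitian, $\Sigma$ separates the
points of $\A$, and (ii) follows.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Suppose that $G(\B)$ is algebraically reflexive, and let $\tau$ be a
countably local element of $G(\A)$. Every $b\in\B$ has separable range, so
$b\mapsto\tau\circ b$ is a local element of $G(\B)$. It is therefore
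surjective, and hence so is $\tau$. Since $\tau$ is an injective
homomorphism, respectively an isometry, $\tau\in G(\A)$.

Conversely, let $G(\A)$ be countably reflexive and let $\Phi$ be a local
element of $G(\B)$. Lemmas~\ref{L:glue}--\ref{L:osc} show that
$\Phi\in G(\B)$ if $G=\Aut$ or if $\A$ is unital. It remains to treat
$G=\Iso$ with $\A$ separable. For $x\in X$ let $b_x,\alpha_x$ be given by
Lemma~\ref{L:generic}, and put $F_x=\hull\alpha_x(I_x)$. By part (ii) of
that lemma, $\alpha_x$ satisfies \eqref{E:two} for all $c\in\B$. In
particular,
\begin{equation}\label{E:Fx}
\Phi(I_x)\subset P\qquad(P\in F_x).
\end{equation}

We use the standard fact that each pure state $\omega$ of the separable
algebra $\B$ is the only functional of norm one taking the value $1$ at a
suitable unit vector $c$. To recall the proof, let
$L=\{y:\omega(y^*y)=0\}$ and let $k$ be a strictly positive contraction of
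$L\cap L^*$. By Kadison's transitivity theorem there is a positive
contraction $a\in\B$ with $\omega(a)=1$. Put $c=a^{1/2}(1-k)a^{1/2}$, so
that $\omega(c)=1=\|c\|$. If $\varphi(c)=1=\|\varphi\|$, then $\varphi$ is a
state with $\varphi(a)=1$ and $\varphi(k)=0$. So it vanishes on
$L+L^*=\ker\omega$, and $\varphi=\omega$.

We deduce that $\bigcup_tF_t$ is dense in $\Prim\B$. Fix $x$, and let
$\omega$ be a pure state with $\omega\alpha_x^{-1}\Phi=\omega$. Write
$P_\omega=(t,Q)$. By Lemma~\ref{L:generic}(ii) we also have
$\omega\alpha_t^{-1}\Phi=\omega$. With $c$ as above, $\Phi(c)$ is the image
of $c$ under a surjective isometry, so it has a unique norming functional.
Hence $\omega\alpha_x^{-1}=\omega\alpha_t^{-1}$. Passing to the largest
closed ideal in the kernel, we get
$\alpha_x(P_\omega)=\alpha_t(P_\omega)\in F_t$. The ideals
$\alpha_x(P_\omega)$ so obtained are dense by Lemma~\ref{L:generic}(i).

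Let $c_1,c_2\in\B$ have disjoint supports. By \eqref{E:Fx}, the open set of
those $P$ which contain neither $\Phi(c_1)$ nor $\Phi(c_2)$ meets no $F_t$.
So it is empty, and $\Phi$ is fibred by Lemma~\ref{L:point}. Now
\eqref{E:Fx} says that $F_x\subset\psi^{-1}(x)$. Conversely, if $\psi(P)=x$,
then $\alpha_x(b_x)=\Phi(b_x)\in P$. Since $b_x$ generates $I_x$, we get
$I_x\subset\alpha_x^{-1}(P)$, that is, $P\in F_x$. Thus $\alpha_x$ satisfies
\eqref{E:one} as well, and Lemma~\ref{L:glue} completes the proof.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{C:susp}]
We only have to check that $G(\A)$ is countably reflexive when $\A$ is a von
Neumann algebra with separable predual. The members of $G(\A)$ are weak*
continuous. For isometries this follows from the uniqueness of the predual.
For automorphisms it follows from Okayasu's theorem \cite{Oka} that each of
them is the product of a *-automorphism and an inner automorphism. Let
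$\tau$ be countably local, and let $\alpha\in G(\A)$ agree with $\tau$ on a
countable weak* dense set $E$. For $a\in\A$, a member of $G(\A)$ which
agrees with $\tau$ on $E\cup\{a\}$ must equal $\alpha$. Hence $\tau=\alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:counter}]
By the results of McMillan \cite{McM1,McM2}, there is an uncountable family
$(W_i)_{i\in\Gamma}$ of pairwise nonhomeomorphic contractible open
$3$-manifolds such that each $W_i\times\R$ is homeomorphic to $\R^4$. Let
$Y$ be their disjoint union and put $\A=C_0(Y)$.

Every homeomorphism of $Y$ maps each $W_i$ onto itself. So by the
Banach--Stone theorem, a local element $\Phi$ of $G(\A)$ restricts to a
local element of $G(C_0(W_i))$. This restriction belongs to $G(C_0(W_i))$ by
the scalar case of Theorem~\ref{T:main}. As $\Phi$ is isometric and $\A$ is
the $c_0$-sum of the algebras $C_0(W_i)$, we get $\Phi\in G(\A)$.

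On the other hand, $S\A$ is the $c_0$-sum of $\Gamma$ copies of $C_0(\R^4)$,
and we can argue as in \cite[Example 1]{CaMo}. Let $\theta:\Gamma\to\Gamma$
be injective but not surjective. Moving the $i$th coordinate to the place
$\theta(i)$, and filling the remaining places with zeros, defines a
nonsurjective isometry of $S\A$. Each element has countably many nonzero
coordinates, and on a countable set $\theta$ agrees with a permutation of
$\Gamma$. So this isometry is a local element of both groups.
\end{proof}

For Theorem~\ref{T:BH} we quote two results of Moln\'ar and Gy\H ory. By
\cite[Theorem 1]{MoGy}, a linear map $\Phi$ on $C_0(X,B(H))$ belongs to
$G(C_0(X,B(H)))$ if and only if $\Phi(b)(y)=\tau_y(b(h(y)))$ with
$\tau_y\in G(B(H))$ and a bijection $h$ of $X$; in that case $h$ is a
homeomorphism. By \cite[Lemmas 2.3 and 2.4]{MoGy}, a bounded linear map on
$B(H)$ which at each point agrees with a scalar multiple of a member of
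$G(B(H))$ is itself such a multiple. We also recall that the members of
$G(B(H))$ preserve rank. Automorphisms preserve the nonzero eigenvalues of
compact operators and isometries preserve their nonzero singular values, in
both cases with multiplicities.

\begin{proof}[Proof of Theorem~\ref{T:BH}]
Put $\B=C_0(X,B(H))$. Assume (iii), and let $\Phi$ be a local element of
$G(\B)$. Fix $y\in X$ and write $T(b)=\Phi(b)(y)$. For each $f\in C_0(X)$,
the map $a\mapsto T(f\ot a)$ is a multiple of a member of $G(B(H))$. Suppose
that it is nonzero for both $f_1$ and $f_2$, where $f_1f_2=0$. Then we can
choose $a_1,a_2$ of rank one such that $T(f_1\ot a_1+f_2\ot a_2)$ has rank
two. This is impossible, as all values of $f_1\ot a_1+f_2\ot a_2$ have rank
at most one. Approximating by sums of elementary tensors, we see that
Lemma~\ref{L:point} applies unless $T=0$. In either case we can write
\[
\Phi(b)(y)=\lambda_y\tau_y(b(\varphi(y)))\qquad(b\in\B)
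\]
with $\varphi(y)\in X$, $\tau_y\in G(B(H))$ and $\lambda_y\in\mathbb C$. If
$G=\Iso$, we take $\lambda_y\ge0$. Define
$F(f)(y)=\lambda_yf(\varphi(y))$.

Let $f_n\in C_0(X)$ with $0\le f_n\le1$. Take mutually orthogonal
projections $p_n$ of rank $2^n$, and apply the local property to
$b=\sum_n2^{-n}f_n\ot p_n$. We obtain a homeomorphism $h$ of $X$ such that,
for each $y$, the compact operators
\[
\sum_n2^{-n}F(f_n)(y)\,p_n\qquad\text{and}\qquad
\sum_n2^{-n}f_n(h(y))\,p_n
\]
have the same nonzero eigenvalues with the same multiplicities. The binary
expansion of the multiplicity tells us at which indices $n$ an eigenvalue
occurs. Hence $F(f_n)=f_n\circ h$ for all $n$. It follows that $F$ is a
countably local automorphism of $C_0(X)$, and so it is an automorphism. This
means that $\lambda_y=1$ for all $y$ and that $\varphi$ is a homeomorphism.
Thus $\Phi\in G(\B)$, which proves (i) and (ii).

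Conversely, let $F$ be a countably local automorphism of $C_0(X)$. It is an
injective *-endomorphism. Each element of $\B$ is in the closed span of
countably many elementary tensors, so $F\ot\id$ is a local element of both
groups. If (i) or (ii) holds, then $F\ot\id$ is surjective. Applying a state
of $B(H)$ in the second variable, we see that $F$ is surjective.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:strict}]
Let $M=[0,1]^3$ and let $\mathcal C$ be the set of its subcontinua with more
than one point. Both $\mathcal C$ and each of its members have the
cardinality of the continuum, so we can choose distinct points $m_C\in C$
$(C\in\mathcal C)$. Put
\[
L=\Bigl\{(m,(y_C))\in M\times\prod_{C\in\mathcal C}C:\
y_C=m_C\text{ whenever }m\ne m_C\Bigr\}.
\]
This is a compact connected space: it consists of $M$ with a copy of each
$C$ attached at $m_C$. Each point of $L$ is determined by $m$ and at most
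one further coordinate, so it is the zero set of a continuous function.
Define continuous maps from $L$ to $M$ by
\[
p_n=m\quad(n=0,1,2,\dots),\qquad p_C=m+y_C-m_C\quad(C\in\mathcal C).
\]
The fibre of $p_C$ over $m_C$ is a single point, while for $C'\ne C$ the
fibre of $p_{C'}$ over $m_C$ is infinite.

For each index $i\in\{0,1,\dots\}\cup\mathcal C$ take a copy $L_i$ of $L$.
Let $K$ be the disjoint union of $M$ and all $L_i$, and let $p:K\to M$ be
the identity on $M$ and $p_i$ on $L_i$. We declare each $L_i$ to be open,
with its own topology. A basic neighbourhood of $m\in M$ is $p^{-1}(U)$ with
finitely many $L_i$ removed, where $U$ is an open neighbourhood of $m$ in
$M$. Then $K$ is compact Hausdorff and $p$ is continuous. The components of
$K$ are $M$ and the $L_i$, and only $M$ is not open. So homeomorphisms of
$K$ preserve $M$ and permute the $L_i$.

Let $\varphi:K\to K$ be $p$ on $L_0$, the canonical identification
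$L_{n+1}\to L_n$ for $n\ge0$, and the identity elsewhere. This map is
continuous and not injective. We show that the nonsurjective operator
$g\mapsto g\circ\varphi$ is a local automorphism of $C(K)$.

Let $g\in C(K)$. By compactness, $\{|g-g\circ p|\ge\epsilon\}$ meets only
finitely many $L_i$. So $g=g\circ p$ on all but countably many $L_i$. Since
$\dim M=3$, Hurewicz's theorem \cite[Theorem VI.7]{HuWa} shows that some
fibre of $g|_M:M\to\R^2$ has positive dimension. It therefore contains a
nondegenerate continuum, and hence uncountably many of diameter less than
any given positive number. So we can choose distinct
$C_1,C_2,\ldots\in\mathcal C$, with diameters tending to zero, such that $g$
is constant on $C_n$ and $g=g\circ p_{C_n}$ on $L_{C_n}$. Note that
$g\circ p_{C_n}=g\circ p_0$ as functions on $L$. Let $h$ shift the sequence
\[
\dots\to L_2\to L_1\to L_0\to L_{C_1}\to L_{C_2}\to\cdots
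\]
by the canonical identifications and fix all other points. As
$p_{C_n}\to p_0$ uniformly, $h$ is a homeomorphism. By construction
$g\circ h=g\circ\varphi$. Thus neither group of $C(K)$ is algebraically
reflexive.

By Theorem~\ref{T:BH} it remains to show that $\Aut(C(K))$ is countably
reflexive. A countably local automorphism has the form
$g\mapsto g\circ\theta$ with $\theta:K\to K$ continuous and surjective. We
must prove that $\theta$ is injective. A point of $L_i$ is the zero set of
some $g\in C(K)$, so it has exactly one preimage. There is a homeomorphism
$h$ with $p\circ\theta=p\circ h$, so $\theta$ is injective on
$M\cap\theta^{-1}(M)$.

Finally, suppose that $\theta(z)\in M$ for some $z\in L_j$. Given a
countable set $\Delta$ of indices, apply the hypothesis to the coordinates
of $p$ and the characteristic functions of $L_i$, $i\in\Delta$. We obtain a
homeomorphism $h$ with $p\circ h=p\circ\theta$ and $h(L_j)=L_i$ for some
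$i\notin\Delta$. So there are uncountably many $i$ for which $p_i$ differs
from $p\circ\theta|_{L_j}$ only by a homeomorphism of the domain. Two of
them are distinct members of $\mathcal C$. This contradicts what we observed
about the fibres of the maps $p_C$. Hence $\theta$ is injective.
\end{proof}

We close with the case that these arguments leave open. By
Theorem~\ref{T:counter}, $\sigma$-unitality cannot be omitted from
Theorem~\ref{T:main}(i), and some hypothesis on $\A$ is needed in (ii). We
do not know whether (ii) holds for $\sigma$-unital algebras which are
neither unital nor separable. Our two proofs that a local isometry is fibred
rely on the unitaries of $\A$ and on a countable base of $\Prim\A$,
respectively, and such an algebra need have neither.

\end{document}
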